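\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fr}{\mathsf{F}}

\title{Sharp damping estimates for hyperbolic systems of balance laws in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a shock profile of a constantly hyperbolic system of balance laws, smooth or with one Lax subshock, satisfies a nonlinear damping estimate in $W^{K,p}$, for any $K\ge1$ and $1\le p\le\infty$. It does if and only if the subshock satisfies the Lopatinski condition and an explicit number, computed at the end states and the sonic points, is positive. This number is the optimal damping rate. The result removes from the estimates of B\"arlin \cite{B} the noncharacteristicity of the profile, its exponential decay, and the bound on higher derivatives of the data. The estimates extend to several subshocks and to periodic profiles, where they remain sharp for $2\times2$ systems. As an application, we obtain nonlinear damping estimates with optimal rate for all roll waves of the inviscid Saint-Venant equations. This includes a proof of their high-frequency stability condition, which had been verified numerically.
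\end{abstract}

\section{Introduction}

We study stationary solutions of a system of balance laws
\begin{equation}\label{bl}
U_t+F(U)_x=q(U),
\end{equation}
where $F$ and $q$ are smooth on a domain $\mathcal U\subset\RR^N$. Traveling waves are included by passing to their rest frame. We write $A=dF$ and $Q=dq$, and assume constant hyperbolicity: the eigenvalues $\lambda_1<\dots<\lambda_J$ of $A$ are real and semisimple, with constant multiplicities $m_j$.

Let $\Sigma=\{x_i\}\subset\RR$ be a discrete set, labeled in increasing order. The components of $\dot\RR=\RR\setminus\Sigma$ are called cells. Fix an integer $K\ge1$ and $p\in[1,\infty]$. The norms of $W^{k,p}(\dot\RR)$ and $L^p$ are denoted by $\|\cdot\|_{k,p}$ and $\|\cdot\|_p$, and $[\,\cdot\,]$ is the jump from left to right.

\begin{defi}
Let $\bar U:\dot\RR\to\mathcal U$ be a smooth solution of $F(\bar U)_x=q(\bar U)$ with relatively compact range and bounded derivatives, such that $[\bar U]\neq0$ and $[F(\bar U)]=0$ at each $x_i$. The jumps are called subshocks. We call $\bar U$ a \emph{front} if $\Sigma$ is finite or empty, $\bar U$ has limits $U^\pm$ at $\pm\infty$, and $\bar U_x\in W^{K,p}$. A \emph{profile} is a front or a periodic $\bar U$ with $\Sigma\ne\emptyset$.
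\end{defi}

Let $\tilde U$ solve \eqref{bl} for $0\le t\le T$. Suppose that it is smooth up to subshocks located at $x_i+\eta_i(t)$, where $\dot\eta_i[\tilde U]=[F(\tilde U)]$. Let $\psi(t,\cdot)$ be the continuous function with $\psi(t,x_i)=\eta_i(t)$ that is affine on bounded cells and constant on unbounded ones. If $\Sigma=\emptyset$, let $\psi=\eta(t)$ be any smooth shift. Set
\begin{gather*}
U(t,x)=\tilde U(t,x+\psi(t,x))-\bar U(x),\\
\nu(t)=\|(\eta_{i+1}-\eta_i)\|_{\ell^p},\qquad \mu(t)=\|(\dot\eta_i)\|_{\ell^p}+\nu(t).
\end{gather*}
If there is at most one subshock, then $\nu=0$ and $\mu=|\dot\eta|$. We call $\tilde U$ \emph{$\eps$-admissible} if $\|U(t)\|_{K,p}$ and $\mu(t)$ are bounded on $[0,T]$, by any constant, and
\[
\|U(t)\|_{1,\infty}+\|\psi_t(t)\|_\infty+\|\psi_x(t)\|_\infty\le\eps,\qquad 0\le t\le T.
\]

\begin{defi}
The profile is \emph{$(K,p)$-damped at rate $\theta\in\RR$} if there are $C,\eps>0$, independent of $T$, such that every $\eps$-admissible solution satisfies, for $0\le t\le T$,
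\begin{equation}\label{DE}
\|U(t)\|_{K,p}\le Ce^{-\theta t}\big(\|U(0)\|_{K,p}+\nu(0)\big)+C\int_0^te^{-\theta(t-s)}\big(\|U(s)\|_p+\mu(s)\big)\,ds.
\end{equation}
\end{defi}

Estimates of this kind with $\theta>0$ recover the derivatives that are lost in a nonlinear stability argument. For $p=2$ and symmetrizable systems they go back to Mascia and Zumbrun \cite{MZ} for smooth profiles and to Yang and Zumbrun \cite{YZ} for profiles with a subshock. Faye and Rodrigues \cite{FR} treated piecewise constant shocks of strictly hyperbolic systems. For smooth noncharacteristic fronts, Zumbrun \cite{Z} showed that a time-integrated $L^2$-based version is equivalent to high-frequency stability of the end states.

The closest work is that of B\"arlin \cite{B}, who obtains damping estimates for $p=\infty$, and for $p=2$ and $K\ge2$, for fronts with at most one subshock. There the front is noncharacteristic and converges exponentially to high-frequency stable end states, and the subshock satisfies the Lopatinski condition. The constants depend on a bound for higher derivatives of the data, and the rate obtained deteriorates with $K$.

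Less is known when the profile has \emph{sonic points}, that is, zeros of one of the speeds $a_j(x)=\lambda_j(\bar U(x))$. Duch\^ene and Rodrigues \cite{DR} analyzed their effect on scalar equations, including its dependence on the regularity. Rodrigues and Zumbrun \cite{RZ} proved linear $H^s$ damping estimates for roll waves, under a high-frequency condition that had been checked numerically in \cite{JNRYZ}. Nonlinear estimates for roll waves are proposed as a problem in \cite{B}.

To describe our results, let $E_j(U)$ be the diagonal block of $Q(U)$ belonging to $\lambda_j$, and let $\alpha(M)$ be the largest real part of an eigenvalue of a matrix $M$. Put
\begin{equation}\label{thetastar}
\theta_*(K,p)=\min\Big\{\min_{j,\pm}\big(-\alpha(E_j(U^\pm))\big),\ \inf_{a_j(x)=0}\Big(\big(K+1-\tfrac1p\big)a_j'(x)-\alpha\big(E_j(\bar U(x))\big)\Big)\Big\}.
\end{equation}
The infimum is over $j$ and $x$, and the first entry is omitted for periodic profiles. We prove the following.
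\begin{itemize}
\item A front that is smooth, or has one Lax subshock, is $(K,p)$-damped at a positive rate if and only if $\theta_*(K,p)>0$ and the subshock satisfies the Lopatinski condition. The supremum of the rates is then $\theta_*(K,p)$ (Corollary \ref{main}). The sonic set is arbitrary, the end states may be characteristic, and only the Lipschitz norm of $U$ has to be controlled.
\item With several subshocks, waves may travel from one subshock to another. This produces a second threshold $\theta_\circ$, and \eqref{DE} holds for $\theta<\min\{\theta_*,\theta_\circ\}$ (Theorem \ref{upper}). The bound is optimal if $N\le2$ (Theorem \ref{lower}). For $N\ge3$ we do not know whether $\theta_\circ$ is optimal.
\item Every roll wave of the Saint-Venant equations is $(K,p)$-damped at a positive rate unless $K=p=1$, and the optimal rate is explicit (Theorem \ref{roll}).
\end{itemize}

We remove the off-diagonal couplings by the two-step diagonalization of \cite{B}; see also \cite{SK,FR}. The use of spatial weights goes back to \cite{G,MZ}, and that of weights favoring incoming waves to \cite{YZ}. The quantity defining $\theta_\circ$ is the dissipativity measure of Coron, Bastin and d'Andr\'ea-Novel \cite{CBN} and Coron and Nguyen \cite{CN}; for $p=2$ it also appears in \cite{RZ}. In place of the scalar weights of \cite{MZ,B}, which involve $1/a_j$, we use matrix weights given by Lyapunov's integral formula along the characteristic flow. These are regular at sonic points and lose nothing in the rate.

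\subsection{Outline of the paper}
Section \ref{s2} describes the profiles and defines $\theta_\circ$. Section \ref{s3} proves the damping estimates, for all $p$ and all types of profiles at once. Section \ref{s4} shows that the rate is optimal and that the Lopatinski condition is necessary. Section \ref{s5} treats roll waves.

\section{Properties of the profiles}\label{s2}

As in \cite{B}, we fix smooth matrices $L(U)$, $R(U)$, with row blocks $L_j$ and column blocks $R_j$, such that
\[
LR=I,\qquad LAR=\Lambda:=\diag(\lambda_jI_{m_j}).
\]
Then $E_j=L_jQR_j$. A bar denotes evaluation along $\bar U$, and a prime denotes $d/dx$.

\begin{rem}
By \cite[Lemma 1]{B}, the first entry of \eqref{thetastar} is positive exactly when both end states are stable at high frequencies. Under the hypotheses of \cite{B}, therefore, $\theta_*$ is positive and independent of $K$ and $p$.

In general the second entry cannot be ignored. For $F(u)=u^2/2$, $q(u)=u(1-u^2)$ and $\bar U=\tanh x$, one finds $\theta_*=\min\{2,K-1/p\}$. For $F'(u)=u^3-u$, $q(u)=(u^3-u)(4-u^2)$ and $\bar U=2\tanh 2x$, the end states are stable, with $q'(\pm2)=-24$. However, the sonic point $x=0$ gives $\theta_*\le-4(K-1/p)\le0$. By Theorem \ref{lower}, this front is not damped at a positive rate for any $K$ and $p$.
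\end{rem}

At a subshock $x_i$, superscripts $\pm$ denote one-sided limits. The family $j$ is \emph{outgoing} on the side $\pm$ if $\pm a_j^\pm>0$, and \emph{incoming} if $\pm a_j^\pm<0$. Let $\mathbb S^-$ be the stable subspace of $\bar A^-$ and $\mathbb U^+$ the unstable subspace of $\bar A^+$.

\begin{defi}
The subshock is of \emph{Lax type} if $\bar A^\pm$ are invertible and $\dim\mathbb S^-+\dim\mathbb U^+=N-1$. It satisfies the \emph{Lopatinski condition} if, in addition,
\[
\textnormal{(L)}\qquad \operatorname{span}[\bar U]\oplus\mathbb S^-\oplus\mathbb U^+=\RR^N.
\]
\end{defi}

Assume (L) at every subshock. Split a pair $z^\pm\in\RR^N$ into its outgoing and incoming blocks. Then $[\bar Rz]\in\operatorname{span}[\bar U]$ is equivalent to $z^{out}=Bz^{in}$, for a matrix $B$ attached to the subshock. After the substitution $z_j=a_j^{k+1}w_j$ we write this relation as $w^{out}=B^{(k)}w^{in}$.

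The $k$-th derivative of a perturbation will turn out to be governed by the \emph{decoupled system}
\begin{equation}\label{dec}
w_t+\bar\Lambda w_x=G^{(k)}w\quad\text{on }\dot\RR,\qquad w^{out}=B^{(k)}w^{in}\quad\text{on }\Sigma,
\end{equation}
where $G^{(k)}=\diag(G_j^{(k)})$ and
\[
G^{(k)}_j=\bar E_j-(k+1)a_j'I+a_j\bar L_j'\bar R_j .
\]
Along a characteristic $\dot x=a_j(x)$, the variable $z_j=a_j^{k+1}w_j$ solves
\begin{equation}\label{z}
\dot z_j=(\bar E_j+a_j\bar L_j'\bar R_j)z_j ,
\end{equation}
which does not involve $k$. For a front, $\bar U_x\to0$ at infinity by interpolation. Hence $\theta_*(K,p)$ is the infimum of $-\alpha(G_j^{(K)}+a_j'I/p)$ over all $j$, the zeros of $a_j$ and, for fronts, $x=\pm\infty$.

\begin{defi}
An \emph{edge} $e$ is a pair consisting of a bounded cell and a family $j$ such that $a_j$ does not vanish in the cell. For periodic profiles, edges are counted modulo the period. Let $\tau_e$ be the time that a characteristic takes to cross the cell, and $Y_e$ the solution operator of \eqref{z} over this crossing. If $e'$ starts at the subshock where $e$ ends, put
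\[
\mathcal B(\theta)_{e'e}=e^{\theta\tau_e}B_{e'e}Y_e,
\]
and put $\mathcal B(\theta)_{e'e}=0$ otherwise. Let $\theta_\circ(p)$ be the supremum of those $\theta$ for which there are inner product norms $|\cdot|_e$ that make $\mathcal B(\theta)$ a strict contraction in the norm $\|(|y_e|_e)_e\|_{\ell^p}$. If there are no edges, $\theta_\circ=+\infty$.
\end{defi}

The contraction property persists when $\theta$ is decreased, and $\theta_\circ>-\infty$. A front with at most one subshock has no edges.

If $N=2$, each subshock emits exactly one scalar wave, so each edge has at most one successor. For a cycle $\mathfrak c$ of edges, let $\tau_{\mathfrak c}$ be the sum of the $\tau_e$ and $\mathcal I_{\mathfrak c}$ the product of the numbers $B_{e'e}Y_e$ along it.

\begin{lem}\label{cycles}
If $N=2$, then $\theta_\circ=\min_{\mathfrak c}\big(-\tau_{\mathfrak c}^{-1}\log|\mathcal I_{\mathfrak c}|\big)$ for every $p$.
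\end{lem}

\begin{proof}
If $|\mathcal I_{\mathfrak c}|e^{\theta\tau_{\mathfrak c}}\ge1$ for some cycle, then $\mathcal B(\theta)$ has spectral radius at least one. Otherwise, rescale the norms so that all entries along the cycles, which are disjoint, have modulus less than one. Each remaining edge leads into a cycle or to an edge without successor. Rescaling backwards along these chains makes all other entries arbitrarily small.
\end{proof}

\section{Damping estimates}\label{s3}

In this section all subshocks satisfy (L). Constants depend only on the system, the profile, $K$, $p$ and the rates involved.

\subsection{The decoupled system}

For positive definite matrices $H_j(x)$, write $|w_j|_H=(w_j^TH_jw_j)^{1/2}$. At a subshock, let $|w^{out}|_H$ be the $\ell^p$-norm of the numbers $|a_j|^{1/p}|w_j|_H$ over the outgoing blocks, and define $|w^{in}|_H$ likewise.

\begin{lem}\label{weights}
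Let $\theta<\min\{\theta_*,\theta_\circ\}$, $G=G^{(K)}$ and $\mathbf B=B^{(K)}$. There are $\gamma<1$ and positive definite matrices $H_j\in C^1(\dot\RR)$, with $H_j$, $H_j^{-1}$, $H_j'$ bounded, such that
\begin{gather}
a_jH_j'+H_jG_j+G_j^TH_j+\tfrac2pa_j'H_j\le-2\theta H_j\quad\text{on }\dot\RR,\label{Ha}\\
|\mathbf Bw^{in}|_H\le\gamma|w^{in}|_H\quad\text{at each subshock}.\label{Hb}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Step 1: one family in one cell.} Choose $\delta>0$ with $\theta+\delta<\theta_*$. Put $a=a_j$ and $\hat G=G_j+(a'/p+\theta+\delta)I$. Extend $a$ and $\hat G$ smoothly past the finite ends of the cell, so that $a$ acquires no new zeros and, far out, $a$ is constant and $\hat G=-I$. Then $\hat G$ is continuous on $[-\infty,\infty]$, and $\alpha(\hat G)<0$ at $\pm\infty$ and at the zeros of $a$.

Let $X(t,x)$ be the flow of $a$. It extends continuously to $[-\infty,\infty]$, with $\pm\infty$ fixed. Let $S(t,x)$ solve $\partial_tS=\hat G(X(t,x))S$ with $S(0,x)=I$. Every orbit is monotone, so it converges to a fixed point, and there $\alpha(\hat G)<0$. Hence $S(t,x)\to0$ as $t\to\infty$ for each $x$. By compactness, $[-\infty,\infty]$ is covered by finitely many open sets $O_l$ with times $t_l>0$ such that $|S(t_l,\cdot)|\le1/2$ on $O_l$. The identity $S(t+r,x)=S(t,X(r,x))S(r,x)$ now gives
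\[
|S(t,x)|\le C2^{-t/\max_l t_l}\quad\text{for all }x.
\]
Choose $\tau>0$ with $|S(\tau,\cdot)|\le1$, and set
\[
H(x)=\int_0^\tau S(t,x)^TS(t,x)\,dt .
\]
Since $\tau$ is finite, $H$, $H^{-1}$ and $H'$ are bounded. Moreover,
\[
S(r,x)^TH(X(r,x))S(r,x)=\int_r^{r+\tau}S(t,x)^TS(t,x)\,dt.
\]
Differentiating at $r=0$ gives
\[
aH'+H\hat G+\hat G^TH=S(\tau,x)^TS(\tau,x)-I\le0.
\]
This is \eqref{Ha} with rate $\theta+\delta$. If $\Sigma=\emptyset$, the proof is complete.

\textbf{Step 2: pairs that are not edges.} Suppose that the cell is unbounded or contains a zero of $a$. Given $M>0$, we arrange that $H\ge MI$ at the finite ends where the family is incoming, and $H\le M^{-1}I$ at those where it is outgoing. Multiplication by a constant suffices unless there are two ends of different type. In that case $a$ has the same sign at both ends, say positive, the other case following by reflection. The left end $x_i$ is then outgoing. Multiply $H$ by
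\[
\exp\Big(\delta\int_{x_i}^x\frac{a_+}{a^2+\iota}\,dy\Big),\qquad a_+=\max\{a,0\},\quad\iota>0.
\]
This adds at most $\delta H$ to the left side of \eqref{Ha}, so \eqref{Ha} holds with rate $\theta$. Since $a$ is Lipschitz and has a zero, $\int_{\{a>0\}}dy/a=\infty$. The factor at the right end therefore tends to infinity as $\iota\to0$. A further constant factor gives the claim.

\textbf{Step 3: edges.} Choose norms $|\cdot|_e$ in which $\mathcal B(\theta)$ is a strict contraction. On an edge $e$, let $t(x)$ be the travel time from the start of the edge to $x$, and $Y(x)$ the corresponding solution operator of \eqref{z}. Define $H$ there by
\[
|w|_{H(x)}=|a|^{-1/p}e^{-\theta t(x)}\big|Y(x)^{-1}a^{K+1}w\big|_e .
\]
If $\dot w=(G_j+a'I/p)w$ along a characteristic, then $|a|^{-1/p}a^{K+1}w$ solves \eqref{z}. So $e^{\theta t}|w|_H$ is constant, which is \eqref{Ha} with equality.

With $z=a^{K+1}w$, the quantity $|a|^{1/p}|w|_H$ equals $|z|_e$ at the start of $e$ and $|e^{-\theta\tau_e}Y_e^{-1}z|_e$ at its end. In the norms of \eqref{Hb}, the part of $\mathbf B$ that maps edges to edges is therefore a submatrix of $\mathcal B(\theta)$, and has norm less than one. All other blocks are $\cO(M^{-1/2})$ by Step 2. Taking $M$ large proves \eqref{Hb}. For periodic profiles all choices are made periodically.
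\end{proof}

\begin{rem}\label{rough}
For any $k$ and any $\theta$, conditions \eqref{Ha} and \eqref{Hb} can also be met with $\mathbf B=B^{(k)}$ and $G=-MI$. Take for $H_j$ a scalar function that is large at incoming ends and small at outgoing ends, and then take $M$ large.
\end{rem}

For a rate $\theta'$ and a function $h=h(t)\ge0$, set
\[
\cJ[h](t)=\int_0^te^{-\theta'(t-s)}h(s)\,ds,\qquad
\cT[h](t)=\big\|e^{-\theta'(t-\cdot)}h\big\|_{L^p(0,t)}.
\]
At a subshock we write $|w^\pm|=|w^+|+|w^-|$, and $\|w\|_\Sigma$ is the $\ell^p$-norm of these numbers over $\Sigma$.

\begin{lem}\label{linear}
Let $G$, $\mathbf B$, $H$ satisfy \eqref{Ha} and \eqref{Hb} with a rate larger than $\theta'$. There are $C,\eps_0>0$ with the following property. Let $D=\diag(d_j(t,x)I_{m_j})$ be smooth, with $|d_j-a_j|+|\partial_xd_j-a_j'|\le\eps_0$. Let $w\in L^\infty(0,T;L^p)$ be smooth up to $\Sigma$ and satisfy
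\[
w_t+Dw_x=Gw+f,\qquad |w^{out}-\mathbf Bw^{in}|\le\eps_0|w^\pm|+g_i(t)\quad\text{at }x_i.
\]
Then
\[
\|w(t)\|_p+\cT[\|w\|_\Sigma](t)\le C\Big(e^{-\theta't}\|w(0)\|_p+\cJ[\|f\|_p](t)+\cT[\|g\|_{\ell^p}](t)\Big).
\]
\end{lem}

\begin{proof}
For small $\eps_0$, \eqref{Ha} holds with $a_j$, $a_j'$, $\theta$ replaced by $d_j$, $\partial_xd_j$, $\theta'$. Likewise, with $d_j$ in place of $a_j$ in the boundary norms, there is $\gamma'<1$ such that
\begin{equation}\label{bd}
|w^{out}|_H\le\gamma'|w^{in}|_H+Cg_i .
\end{equation}

Let $p<\infty$. Almost everywhere,
\[
\partial_t|w_j|_H^p+\partial_x\big(d_j|w_j|_H^p\big)\le-p\theta'|w_j|_H^p+C|w_j|_H^{p-1}|f|.
\]
Sum over $j$ and integrate against a cutoff $\zeta(x/\rho)$, which produces an error $\cO(\rho^{-1})\|w\|_p^p$. Each subshock contributes $\zeta(x_i/\rho)$ times
\[
|w^{out}|_H^p-|w^{in}|_H^p\le-c|w^\pm|^p+Cg_i^p,
\]
by \eqref{bd}. Put $y(t)^p=e^{p\theta't}\sum_j\int|w_j|_H^p\,dx$. Integrating in time and letting $\rho\to\infty$ gives
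\[
y(t)^p+c\int_0^te^{p\theta's}\|w\|_\Sigma^p\,ds\le y(0)^p+C\int_0^ty^{p-1}e^{\theta's}\|f\|_p\,ds+C\int_0^te^{p\theta's}\|g\|^p_{\ell^p}\,ds.
\]
Bound $y$ on the right by $\sup_{[0,t]}y$ and absorb it by Young's inequality.

Let $p=\infty$, and put $y(t)=\sup_{s\le t}\sup_{j,x}e^{\theta's}|w_j(s,x)|_H$. Along $\dot x=d_j$ we have $\frac d{dt}|w_j|_H\le-\theta'|w_j|_H+C|f|$. Followed backwards, a characteristic ends at time zero or at a subshock where it is outgoing. By \eqref{bd},
\[
y(t)\le\max\Big\{y(0),\ \gamma'y(t)+C\sup_{s\le t}e^{\theta's}\|g\|_{\ell^\infty}\Big\}+C\int_0^te^{\theta's}\|f\|_\infty\,ds .
\]
Since $\gamma'<1$, the claim follows.
\end{proof}

\subsection{The interior equations}

Consider an $\eps$-admissible solution with $\eps$ small. For $0\le k\le K$ put
\begin{gather*}
V=\bar U+U,\qquad W_k=\partial_x^kU,\qquad\Upsilon_k=L(V)W_k,\\
n_k(t)=\|U(t)\|_{k,p},\qquad b_k(t)=\sum_{l\le k}\|W_l(t)\|_\Sigma,
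\end{gather*}
and $n_{-1}=b_{-1}=0$. The matrix $D=(\Lambda(V)-\psi_tI)/(1+\psi_x)$ satisfies the hypothesis of Lemma \ref{linear}. We use the following consequence of the Gagliardo--Nirenberg inequalities \cite{N}. It holds for $1\le p\le\infty$, uniformly on intervals whose length is bounded below:
\begin{equation}\label{GN}
\prod_{r=1}^m\|\partial_x^{l_r}v\|_{pl/l_r}\le C\|v\|_\infty^{m-1}\|v\|_{l,p},\qquad l=l_1+\dots+l_m\ge1 .
\end{equation}

\begin{lem}\label{interior}
There are bounded matrices $\Gamma^{(k)}(x)$, with diagonal blocks $G_j^{(k)}$, such that
\begin{equation}\label{Ups}
(\partial_t+D\partial_x)\Upsilon_k=\Gamma^{(k)}\Upsilon_k+r_k,\qquad\|r_k\|_p\le C(\eps n_k+n_{k-1}+\mu).
\end{equation}
Moreover, there is a bounded matrix $\Theta(x)$ such that $w=\Upsilon_K+\Theta\Upsilon_{K-1}$ satisfies
\begin{equation}\label{w}
w_t+Dw_x=G^{(K)}w+f,\qquad\|f\|_p\le C(\eps n_K+n_{K-1}+\mu).
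\end{equation}
\end{lem}

\begin{proof}
With $\mathcal A=(A(V)-\psi_tI)/(1+\psi_x)$ we have $V_t+\mathcal AV_x=q(V)$, and hence
\[
U_t+\mathcal AU_x=q(V)-q(\bar U)-(\mathcal A-\bar A)\bar U_x .
\]
By the symmetry of $d^2F$, the part of the right side that is linear in $U$ is $(\bar Q-\bar A')U$. Recall that $\psi$ is affine on each cell. Applying $\partial_x^k$ gives
\[
\partial_tW_k+\mathcal A\partial_xW_k=(\bar Q-(k+1)\bar A')W_k+\text{remainder},
\]
where the remainder is a sum of terms of three types:
\begin{itemize}
\item[(i)] $\cO(\eps)W_k$, and $\cO(1)W_l$ with $l<k$;
\item[(ii)] $\cO(1)|W_{l_1}|\cdots|W_{l_m}|$ with $m\ge2$, $l_r\ge1$ and $\sum l_r\le k+1$;
\item[(iii)] $\cO(|\psi_t|+|\psi_{tx}|+|\psi_x|)\,|\partial_x^l\bar U|$ with $1\le l\le k+1$.
\end{itemize}
In (ii) we have $\sum(l_r-1)\le k-1$. H\"older's inequality and \eqref{GN} for $v=U_x$ bound these terms in $L^p$ by $C\eps n_k$. The terms (iii) are bounded by $C\mu$: for fronts because $\bar U_x\in W^{K,p}$, and for periodic profiles by summing over the cells.

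Now multiply by $L(V)$. We have $L(V)\mathcal A=DL(V)$, $\partial_tL(V)=\cO(\eps)$ and $\partial_xL(V)=\bar L'+\cO(\eps)$. This yields \eqref{Ups} with
\[
\Gamma^{(k)}=\bar L(\bar Q-(k+1)\bar A')\bar R+\bar\Lambda\bar L'\bar R .
\]
Its diagonal blocks are $G_j^{(k)}$, because $\bar L_j\bar A'\bar R_j=a_j'I$.

Define $\Theta_{jl}=\Gamma^{(K)}_{jl}/(a_l-a_j)$ for $j\ne l$, and $\Theta_{jj}=0$. Then $\bar\Lambda\Theta-\Theta\bar\Lambda=G^{(K)}-\Gamma^{(K)}$. Furthermore,
\[
(\partial_t+D\partial_x)(\Theta\Upsilon_{K-1})=\Theta(\partial_t+D\partial_x)\Upsilon_{K-1}+D\Theta'\Upsilon_{K-1}+(D\Theta-\Theta D)\partial_x\Upsilon_{K-1}.
\]
Here $\partial_x\Upsilon_{K-1}=\Upsilon_K+\cO(|W_{K-1}|)$ and $D=\bar\Lambda+\cO(\eps)$. The last term thus cancels the off-diagonal part of $\Gamma^{(K)}\Upsilon_K$, up to terms that can be included in $f$.
\end{proof}

\subsection{The conditions at the subshocks}

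\begin{lem}\label{jump}
At each subshock, $|\dot\eta_i|\le C|U^\pm|$ and, for $0\le k\le K$,
\[
|\Upsilon_k^{out}-B^{(k)}\Upsilon_k^{in}|\le C\eps|\Upsilon_k^\pm|+g_i,\qquad\|g\|_{\ell^p}\le C(b_{k-1}+\nu+\eps n_k).
\]
For $k=K$ the same holds with $w$ in place of $\Upsilon_K$.
\end{lem}

\begin{proof}
Let $\mathcal P:\RR^N\to\RR^{N-1}$ be linear with kernel $\operatorname{span}[\bar U]$. Define smooth functions of the two traces by
\[
\sigma=\frac{[V]\cdot[F(V)]}{|[V]|^2},\qquad\beta=\mathcal P\big([F(V)]-\sigma[V]\big).
\]
The jump condition gives $\dot\eta_i=\sigma$ and $\beta=0$. At the profile, $\sigma=0$ and $d\beta(u^+,u^-)=\mathcal P[\bar Au]$. Thus $|\dot\eta_i|\le C|U^\pm|$ and $\mathcal P[\bar AU]=\cO(\eps|U^\pm|)$.

Let $\tilde U_l^\pm(t)$ be the traces of the $l$-th space derivative of $\tilde U$ along the subshock, and give $\tilde U_l^\pm$ the weight $l$. By \eqref{bl}, $\frac d{dt}\tilde U_l^\pm$ equals $(\sigma-A(\tilde U_0^\pm))\tilde U^\pm_{l+1}$ plus a polynomial in $\tilde U^\pm_1,\dots,\tilde U^\pm_l$ of weight at most $l+1$. Differentiating $\beta=0$ in time $k\ge1$ times, we get by induction
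\[
d\beta\Big(\big((\sigma-A(\tilde U_0^\pm))^k\tilde U_k^\pm\big)_\pm\Big)+P_k=0 .
\]
Here $P_k$ is a polynomial in $\tilde U_1^\pm,\dots,\tilde U_{k-1}^\pm$ of weight at most $k$, and all coefficients are smooth functions of $\tilde U_0^\pm$. The profile satisfies the same identity. Insert $\tilde U_l^\pm=(1+\psi_x^\pm)^{-l}(\partial_x^l\bar U+W_l)^\pm$ and subtract the two identities. This gives
\[
\big|\mathcal P[\bar A^{k+1}W_k]\big|\le C\Big(\eps|W_k^\pm|+\sum_{l<k}|W_l^\pm|+|\psi_x^\pm|+\sum|W^\pm_{l_1}|\cdots|W^\pm_{l_m}|\Big),
\]
where the last sum is over $m\ge2$, $l_r\ge1$ and $\sum l_r\le k$.

In these products $\sum(l_r-1)\le k-2$. Apply \eqref{GN} with $v=U_x$ and $p=\infty$ on a punctured neighborhood $\Omega_i$ of $x_i$ of fixed size. Each product is then at most
\[
C\eps\|U\|_{W^{k-1,\infty}(\Omega_i)}\le C\eps\|U\|_{W^{k,p}(\Omega_i)}.
\]
Finally, $\bar A^{k+1}W_k=\bar R\bar\Lambda^{k+1}\Upsilon_k+\cO(\eps|\Upsilon_k|)$, and (L) allows us to solve for the outgoing blocks. The last assertion follows from $w-\Upsilon_K=\cO(|W_{K-1}|)$.
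\end{proof}

\subsection{The damping estimate}

\begin{thm}\label{upper}
Let $K\ge1$ and $1\le p\le\infty$, and let $\bar U$ be a profile whose subshocks satisfy \textnormal{(L)}. Then $\bar U$ is $(K,p)$-damped at every rate $\theta<\min\{\theta_*(K,p),\theta_\circ(p)\}$.
\end{thm}

\begin{proof}
Fix $\theta'$ with $\theta<\theta'<\min\{\theta_*,\theta_\circ\}$. Since $|\dot\nu|\le2\mu$ and $\nu\le\mu$, both the supremum and the integral of $e^{\theta's}\nu(s)$ over $[0,t]$ are at most $\nu(0)+C\int_0^te^{\theta's}\mu\,ds$. By interpolation,
\[
\cT[\nu]\le C\big(e^{-\theta't}\nu(0)+\cJ[\mu]\big).
\]

For $k<K$, apply Lemma \ref{linear} to $\Upsilon_k$, with $G=-MI$ as in Remark \ref{rough} and forcing $(\Gamma^{(k)}+MI)\Upsilon_k+r_k$. Lemmas \ref{interior} and \ref{jump} and induction on $k$ give
\begin{equation}\label{low}
n_k(t)+\cT[b_k]\le C\Big(e^{-\theta't}\big(n_k(0)+\nu(0)\big)+\cJ[n_k+\mu]+\eps\cT[n_k]\Big).
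\end{equation}

Next apply Lemma \ref{linear} to \eqref{w}, with the weights of Lemma \ref{weights}. We have $n_K\le C(\|w\|_p+n_{K-1})$, and \eqref{low} controls $n_{K-1}(t)$ and $\cT[b_{K-1}]$. Therefore
\[
n_K(t)\le C\Big(e^{-\theta't}\big(n_K(0)+\nu(0)\big)+\cJ[\eps n_K+n_{K-1}+\mu]+\eps\cT[n_K]\Big).
\]
Insert the interpolation inequality $n_{K-1}\le\delta n_K+C_\delta n_0$, and put $y(t)=\sup_{s\le t}e^{\theta s}n_K(s)$, which is finite. Since $\theta<\theta'$, we have $e^{\theta t}(\cJ[n_K]+\cT[n_K])\le Cy(t)$. Hence
\[
y(t)\le C\big(n_K(0)+\nu(0)\big)+C(\eps+\delta)y(t)+C_\delta\int_0^te^{\theta s}(n_0+\mu)\,ds .
\]
For small $\eps$ and $\delta$, this is \eqref{DE}.
\end{proof}

\begin{rem}
For $p=2$, the Cauchy--Schwarz inequality turns \eqref{DE} into the squared estimate of \cite{MZ,YZ,B}, with any positive exponent below $2\theta$. So Theorem \ref{upper} contains Theorems 1--4 of \cite{B}.
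\end{rem}

\section{Optimality of the damping estimates}\label{s4}

We use the classical local existence theory \cite{LY,M} in the following form. Suppose that the subshocks satisfy (L). Data that differ from $\bar U$ by a small function in $C_c^\infty(\dot\RR)$ satisfy all compatibility conditions and generate a unique piecewise smooth solution. This solution has finite speed of propagation, and it can be continued as long as $U$ and $\psi_x$ remain small in $W^{1,\infty}(\dot\RR)$. If $\Sigma=\emptyset$ we take $\eta=0$.

\subsection{The rate}

\begin{thm}\label{lower}
Let $\bar U$ be a profile whose subshocks satisfy \textnormal{(L)}, and suppose that it is $(K,p)$-damped at rate $\theta$. Then $\theta\le\theta_*(K,p)$. If $N\le2$, then also $\theta\le\theta_\circ$.
\end{thm}

\begin{proof}
Fix $T>0$, a family $j$, a unit vector $v\in\RR^{m_j}$ and $0\ne\chi\in C_c^\infty(\dot\RR)$. For $\omega\ge1$ and small $\kappa>0$, take $\eta_i(0)=0$ and
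\[
U(0,x)=\kappa\,\omega^{-K}\chi(x)\cos(\omega x)\bar R_j(x)v .
\]
Below, $\cO$-constants may depend on $T$ and $\chi$. They are independent of $\kappa$ and, unless indicated, of $\omega$.

\textbf{Bounds on the solution.} Theorem \ref{upper} and \eqref{low} always hold for some, possibly negative, rate. By Lemma \ref{jump}, $\|(\dot\eta_i)\|_{\ell^\infty}\le C\|U\|_\infty$. Theorem \ref{upper} for $(K,p)=(1,\infty)$ and Gronwall's lemma thus show that, for small $\kappa$, the solution exists on $[0,T]$ and is admissible with $\eps=\cO(\kappa)$. In the same way, \eqref{low} with $k=0$ and $p=\infty$ gives $\|U\|_\infty=\cO(\kappa/\omega)$. Only a bounded number of subshocks move before time $T$, so $\mu=\cO(\kappa/\omega)$ for every $p$. Then \eqref{low} with $k=K-1$ and Theorem \ref{upper} give, on $[0,T]$,
\[
n_{K-1}+\cT[b_{K-1}]=\cO(\kappa/\omega),\qquad n_K=\cO(\kappa).
\]

\textbf{Comparison with the decoupled system.} Let $w^\omega$ be the solution of \eqref{dec} with $k=K$ whose initial value is $\chi(x)\cos(\omega x+K\pi/2)v$ in the $j$-th block and zero in the others. It is given by the method of characteristics, is smooth up to $\Sigma$, and has bounded support for $t\le T$. The difference $w-\kappa w^\omega$ satisfies the hypotheses of Lemma \ref{linear}, with interior forcing $f+\kappa(\bar\Lambda-D)w^\omega_x$. By the bounds above, its initial value and its interior and boundary forcing are all $\cO(\kappa/\omega)+\cO_\omega(\kappa^2)$ in the relevant norms. Hence so is $\|w(T)-\kappa w^\omega(T)\|_p$.

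Insert this into \eqref{DE} at time $T$, divide by $\kappa$, and let $\kappa\to0$. We obtain
\begin{equation}\label{hf}
\|w^\omega(T)\|_p\le C_1e^{-\theta T}\|w^\omega(0)\|_p+\cO(1/\omega),
\end{equation}
where $C_1$ is independent of $T$, $\chi$ and $v$. Note that $\|w^\omega(0)\|_p$ has a positive limit as $\omega\to\infty$.

\textbf{End states and sonic points.} Suppose that the $j$-characteristic from $x_0$ avoids $\Sigma$ on $[0,T]$, and that $\chi$ is supported near $x_0$. Let $S(t,x)$ be the fundamental matrix of $G_j^{(K)}+a_j'I/p$ along the characteristic from $x$. The Jacobian of the characteristic flow is $\exp\int a_j'\,dt$, so
\[
\|w^\omega(T)\|_p=\|S(T,\cdot)w_j^\omega(0)\|_p .
\]
Let $\omega\to\infty$ in \eqref{hf}, and then shrink the support of $\chi$ to $x_0$. This gives
\begin{equation}\label{S}
|S(T,x_0)|\le C_1e^{-\theta T}.
\end{equation}
If $a_j(x_0)=0$, then $S(T,x_0)=\exp\big(T(\bar E_j-(K+1-1/p)a_j'I)(x_0)\big)$. For a front, $S(T,x_0)\to\exp(TE_j(U^\pm))$ as $x_0\to\pm\infty$. Since $T$ is arbitrary, $\theta\le\theta_*$.

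\textbf{Cycles.} For $N=1$ there are no outgoing waves and hence no edges. Let $N=2$, place $\chi$ on an edge of a cycle $\mathfrak c$, and take $T=l\tau_{\mathfrak c}$ with $l\in\mathbb N$. Each subshock emits only one wave, so $w^\omega(T)$ equals $\mathcal I_{\mathfrak c}^{\,l}w^\omega(0)$, up to a translation by periods. Now \eqref{hf} gives $|\mathcal I_{\mathfrak c}|^l\le C_1e^{-\theta l\tau_{\mathfrak c}}$ for all $l$. By Lemma \ref{cycles}, $\theta\le\theta_\circ$.
\end{proof}

The rate $\theta_*$ itself need not be attained. For example, \eqref{S} excludes it if the minimum in \eqref{thetastar} comes from a nontrivial Jordan block.

\subsection{The Lopatinski condition}

\begin{thm}\label{lop}
Let $\bar U$ be a front with a single subshock, which is of Lax type and violates \textnormal{(L)}. Then $\bar U$ is not $(K,p)$-damped at any rate.
\end{thm}

\begin{proof}
We construct solutions in which the subshock, placed at $x=0$, emits waves that were absent from the data. Since (L) fails, there are $\sigma_1\in\RR$ and vectors $u^-\in\mathbb S^-$, $u^+\in\mathbb U^+$, not both zero, with $[\bar Au]=\sigma_1[\bar U]$. Choose $\delta>0$ such that $\bar A$ is invertible for $0<|x|\le4\delta$, and $T>0$ with $T\sup|a_j|<\delta/2$. Let $\phi(t)=\omega^{-K}\chi(t)\cos\omega t$ with $0\ne\chi\in C_c^\infty(0,T)$. Prescribe
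\[
\dot\eta=\kappa\sigma_1\phi,\qquad V(t,0^-)=\bar U(0^-)+\kappa\phi u^- .
\]
Since $\bar A^+$ is invertible, the jump condition determines $V(t,0^+)=\bar U(0^+)+\kappa\phi u^++\cO(\kappa^2)$.

With these traces as Cauchy data, solve
\[
V_x+(A(V)-\dot\eta I)^{-1}(V_t-q(V))=0,\qquad 0<|x|\le4\delta,\quad t\in\RR .
\]
This system is constantly hyperbolic with $x$ as the evolution variable. For fixed $\omega$ and small $\kappa$ it has a smooth solution $V=\bar U+\kappa u+\cO_\omega(\kappa^2)$, the expansion being valid in every $C^k$, where
\[
u_t+(\bar Au)_x=\bar Qu+\sigma_1\phi\bar U_x,\qquad u(t,0^\pm)=\phi u^\pm .
\]
By linear geometric optics \cite{Lax}, with $t_j(x)=\int_0^xdy/a_j(y)$,
\[
u=\sum_j\phi(t-t_j(x))\bar R_j(x)v_j(x)+r,\qquad\|r\|_{C^k}=\cO(\omega^{k-K-1}),
\]
where $a_jv_j'=G_j^{(0)}v_j$ and $v_j(0^\pm)=\bar L_j^\pm u^\pm$. The source term contributes only to $r$, because its phase $t$ is not characteristic.

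Only outgoing families occur in the sum, and for them $t_j\ge0$. The sum therefore vanishes at $t=0$. At $t=T$, its $K$-th derivative has $L^p$-norm on $\{|x|<\delta\}$ bounded below as $\omega\to\infty$. Here we use that the ranges of the $\bar R_j$ are independent and that some $v_j$ is nonzero.

It remains to extend $V$ to all $x$. Cut off $V(0,\cdot)-\bar U$ between $|x|=3\delta$ and $|x|=4\delta$. With these data and the same $\dot\eta$, solve forward in time in the domain of determinacy of $\{|x|\ge\delta\}$. By uniqueness the two solutions agree near $|x|=2\delta$ for $0\le t\le T$, so they can be glued there. For small $\kappa$ the result is admissible, and the basic $L^p$ estimate in the outer region shows that
\[
\|U(0)\|_{K,p}+\sup_{[0,T]}\big(\|U\|_p+|\dot\eta|\big)=\cO(\kappa/\omega)+\cO_\omega(\kappa^2).
\]
On the other hand, $\|U(T)\|_{K,p}\ge c\kappa-\cO(\kappa/\omega)-\cO_\omega(\kappa^2)$ with $c>0$. Dividing by $\kappa$, and letting $\kappa\to0$ and then $\omega\to\infty$, contradicts \eqref{DE}.
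\end{proof}

Since $\theta_\circ=+\infty$ for fronts with at most one subshock, Theorems \ref{upper}--\ref{lop} combine into our main result.

\begin{cor}\label{main}
Let $K\ge1$ and $1\le p\le\infty$, and let $\bar U$ be a front that is smooth or has a single subshock of Lax type. Then $\bar U$ is $(K,p)$-damped at a positive rate if and only if $\theta_*(K,p)>0$ and the subshock, if present, satisfies \textnormal{(L)}. In that case \eqref{DE} holds for all $\theta<\theta_*(K,p)$ and for no $\theta>\theta_*(K,p)$.
\end{cor}

\section{Roll waves}\label{s5}

For the height $h$ and the flux $m=hu$, the Saint-Venant equations with Froude number $\Fr$ are
\[
h_t+m_x=0,\qquad m_t+\Big(\frac{m^2}h+\frac{h^2}{2\Fr^2}\Big)_x=h-\frac{|m|m}{h^2}.
\]
We recall Dressler's roll waves \cite{D}; see \cite[Section 2]{JNRYZ}. They exist for $\Fr>2$, and by scaling their sonic height may be taken to be $1$. The wave then has speed $c=1+1/\Fr$, and $u=c-1/(\Fr h)>0$. In each cell the height increases from $h_-<1$ to $h_+>1$ according to
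\begin{equation}\label{prof}
h'=\frac{\Fr^2h^2-(1+2\Fr)h+1}{h^2+h+1}>0,
\end{equation}
and it returns to $h_-$ through a shock.

Put $v=1/(\Fr h)$ and $s=\sqrt h/\Fr$. Define $\tau$ and $\mathcal I$ by
\begin{gather}
\tau=\int_{h_-}^{h_+}\frac{dh}{(v+s)h'},\nonumber\\
-\log\mathcal I=\int_{h_-}^{h_+}\Big(\frac{(v+s)_h}{v+s}+\frac{(u-s)_h}{2s}+\frac{1/(2s)+u/h}{(v+s)h'}\Big)\,dh .\label{index}
\end{gather}
The proof below identifies $\mathcal I$ as the gain of the $1$-wave over one period, which is the high-frequency stability index of \cite{JNRYZ,RZ}.

\begin{thm}\label{roll}
Every roll wave satisfies $\mathcal I<1$. In its rest frame it is $(K,p)$-damped at every rate below
\[
\min\Big\{\Big(K-\frac1p\Big)\frac{\Fr-2}2,\ -\frac{\log\mathcal I}\tau\Big\}
\]
and at no rate above it. In particular, it is damped at a positive rate if and only if $(K,p)\ne(1,1)$.
\end{thm}

\begin{proof}
In the rest frame, $a_1=-v-s$ and $a_2=-v+s$. We take
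\[
R_{1,2}=\begin{pmatrix}1\\u\mp s\end{pmatrix},\qquad L_{1,2}=\pm\frac1{2s}\,(u\pm s,\,-1).
\]
The first row of $Q$ vanishes and the second is $(1+2u^2/h,\,-2u/h)$. Hence
\[
E_{1,2}=\mp\frac1{2s}-\frac uh,\qquad\bar L_1'\bar R_1=\frac{(u-s)'}{2s}.
\]

The only sonic point in a cell is the zero of $a_2$, at $h=1$. There $u=1$ and $h'=\Fr(\Fr-2)/3$, so $E_2=a_2'=(\Fr-2)/2$. This gives $\theta_*=(K-1/p)(\Fr-2)/2$.

At a shock the left state has height $h_+$ and the right state has height $h_-$. The only outgoing wave is the $1$-wave on the left. The jump $[\bar U]$ is parallel to $(1,c)^T$, and $\mathcal P=(-c,1)$ satisfies $\mathcal P\bar R_j=a_j$. Since $a_1\ne0$, (L) holds. There is a single edge $e$, formed by the first family. It is a cycle, with $\tau_e=\tau$ and $B_{ee}=a_1(h_-)/a_1(h_+)$. Integrating \eqref{z} from right to left across the cell gives
\[
-\log Y_e=\int\Big(\frac{-E_1}{v+s}+\frac{(u-s)'}{2s}\Big)\,dx .
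\]
Thus $B_{ee}Y_e=\mathcal I$, and $\theta_\circ=-\tau^{-1}\log\mathcal I$ by Lemma \ref{cycles}. The assertion about the rates follows from Theorems \ref{upper} and \ref{lower}.

It remains to show that $\mathcal I<1$. Put $y=s/v=h^{3/2}$. We have $hv_h=-v$, $hu_h=v$ and $hs_h=s/2$. Multiplied by $h$, the first two terms of the integrand in \eqref{index} add up to
\[
\frac{y/2-1}{1+y}+\frac1{2y}-\frac14=\frac{(y-1)(y-2)}{4y(1+y)} .
\]
By \eqref{prof}, $0<h'<\Fr^2$. Since also $u>0$, the third term multiplied by $h$ exceeds
\[
\frac{h}{2s(v+s)\Fr^2}=\frac{y}{2(1+y)} .
\]
Altogether, $h$ times the integrand exceeds
\[
\frac{3y^2-3y+2}{4y(1+y)}>0 .
\]
Therefore $-\log\mathcal I>0$.
\end{proof}

\end{document}
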